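\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nn}[1]{\mathbf N^{#1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title[Microlocality by a change of window]
{Microlocality for Gelfand--Shilov spaces\\ by a change of window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rodino and Wahlberg that Weyl operators of infinite order do not enlarge the anisotropic Gelfand--Shilov wave front set, for all indices $s,t>0$ with $s+t>1$. The operator is absorbed into the window of the short-time Fourier transform, and the resulting windows are controlled by the Banach--Steinhaus theorem. No time-frequency analysis of symbols is needed. Apart from translation covariance, the argument uses only that the operators act on the space of test functions. We include a brief proof of this fact as well.
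\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $s,t>0$ and $s+t>1$. A smooth function $f$ belongs to the Gelfand--Shilov space $\Sigma_t^s(\rr d)$ of Beurling type if
\begin{equation*}
|x^\alpha D^\beta f(x)| \leqs C_h h^{|\alpha+\beta|}\alpha!^t\beta!^s
\end{equation*}
for every $h>0$, cf. \cite{Gelfand}. Abdeljawad, Cappiello and Toft \cite{ACT} developed a pseudodifferential calculus on this space and its dual. The symbols obey
\begin{equation}\label{eq:symbol}
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|
\leqs C_h h^{|\alpha+\beta|}\alpha!^s\beta!^t e^{\mu(|x|^{1/t}+|\xi|^{1/s})}
\end{equation}
for every $h>0$, with $\mu>0$ independent of $h$.

H\"ormander's global wave front set \cite{Hormander1} has several Gelfand--Shilov versions for $s=t$, see \cite{CS,CW}. For arbitrary indices Rodino and Wahlberg \cite{RW} introduced the set $\WF^{t,s}(u)$. It consists of the curves $\lambda\mapsto(\lambda^tx,\lambda^s\xi)$ near which the short-time Fourier transform (STFT) $V_\fy u$ fails to decay super-exponentially in $\lambda$. Their main result \cite[Theorem~6.1]{RW} states that \eqref{eq:symbol} implies
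\begin{equation}\label{eq:main}
\WF^{t,s}(a^w(x,D)u)\subseteq\WF^{t,s}(u),\qquad u\in(\Sigma_t^s)'(\rr d).
\end{equation}

The proof in \cite{RW}, the only one known to us, passes through the STFT of the symbol, a function on $\rr{4d}$. It combines Gr\"ochenig's formula for the Gabor matrix \cite[Lemma~3.1]{Grochenig}, the regularity of Wigner distributions in Gelfand--Shilov spaces with four indices, and the characterization of \eqref{eq:symbol} by the STFT \cite[Proposition~2.3]{ACT}. Two weighted integrals are then estimated. A second computation of the same kind shows that the wave front set is independent of the window. The same scheme is used for tempered distributions in \cite[Proposition~5.1]{RW2}.

We start instead from the identity
\begin{equation}\label{eq:idea}
V_\fy(a^w(x,D)u)(\zeta)=V_{g_\zeta}u(\zeta),\qquad
g_\zeta=\overline a(\zeta+\cdot)^w(x,D)\fy .
\end{equation}
At each point of phase space the operator is thus a change of window. Up to an exponential factor, the translates of $\overline a$ form a bounded set of symbols. The Banach--Steinhaus theorem transfers this bound to the windows $g_\zeta$ without any computation. In this way \eqref{eq:main} becomes a consequence of window independence, and none of the three tools listed above is required.

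The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and states the standard facts that we quote. Section~\ref{sec:WF} treats the change of window, and Section~\ref{sec:microlocal} deduces \eqref{eq:main}. There we use that the operators act on $\Sigma_t^s(\rr d)$. This is needed to give \eqref{eq:main} a meaning, and it is quoted from \cite{ACT} in \cite{RW}. We prove it in Section~\ref{sec:action}, so that our proof depends on no earlier result about symbols, pseudodifferential operators or wave front sets.

Several ingredients have precedents. The distinction of two cases in Section~\ref{sec:WF} is a pointwise form of the splitting in \cite[Proposition~3.5]{RW}, a device familiar from \cite[Lemma~8.1.1]{Hormander0}. For the classical wave front set, Pilipovi\'c and Prangoski \cite[Theorem~1.1]{PP} used the Banach--Steinhaus theorem to make STFT estimates uniform in the window. Windows on which an operator acts appear in the study of Schr\"odinger equations, see \cite{KI}. The commutators in Section~\ref{sec:action} are those of Beals \cite{Beals}, and they are used to estimate Gabor matrices in the $C^\infty$ setting in \cite{CHP}.

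\section{Preliminaries}\label{sec:prelim}

Throughout, $s,t>0$ and $s+t>1$. We write $D_j=-i\partial_j$ and $\check f(x)=f(-x)$, and $\lesssim$ denotes an inequality up to a constant factor. Set $\tau_j=t$ and $\tau_{d+j}=s$ for $1\leqs j\leqs d$. For $z=(x,\xi)=(z_1,\dots,z_{2d})\in\rr{2d}$ and $\lambda>0$ let
\begin{equation*}
\Lambda_\lambda z=(\lambda^tx,\lambda^s\xi),\qquad
\rho(z)=\max_{1\leqs j\leqs 2d}|z_j|^{1/\tau_j}.
\end{equation*}
Then $\rho(z)$ is comparable to $|x|^{1/t}+|\xi|^{1/s}$, and $e^{-\rho}$ is integrable. With $\kappa=2^{1/\min(s,t)}$ we have
\begin{equation}\label{eq:rho}
\rho(\Lambda_\lambda z)=\lambda\rho(z),\qquad
\kappa^{-1}\rho(z+w)\leqs\rho\Big(\frac{z+w}2\Big)\leqs\rho(z)+\rho(w).
\end{equation}

We use the Banach--Steinhaus theorem in the following form \cite[Section~III.4]{Schaefer}: a pointwise bounded family of continuous linear, or conjugate linear, forms on a Fr\'echet space is dominated by one continuous seminorm.

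\subsection{Spaces of functions and ultradistributions}

The space $\Sigma=\Sigma_t^s(\rr d)$ is a Fr\'echet space with the norms
\begin{equation*}
\|f\|_h=\sup_{\alpha,\beta\in\nn d,\ x\in\rr d}
\frac{|x^\alpha D^\beta f(x)|}{h^{|\alpha+\beta|}\alpha!^t\beta!^s},\qquad h>0.
\end{equation*}
The action $(u,f)$ of an ultradistribution $u\in\Sigma'$ on $f\in\Sigma$ is conjugate linear in $f$ and extends the $L^2$ product. The Fourier transform is a topological isomorphism from $\Sigma_t^s$ onto $\Sigma_s^t$. The operators $x_j$, $D_j$ and
\begin{equation*}
\Pi(x,\xi)f(y)=e^{i\langle y,\xi\rangle}f(y-x)
\end{equation*}
are continuous on $\Sigma$. Each $\Pi(z)$ is unitary on $L^2$, and $\Pi(z)\Pi(w)$ equals $\Pi(z+w)$ up to a factor of modulus one.

The STFT of $u\in\Sigma'$ with window $g\in\Sigma$ is $V_gu(z)=(2\pi)^{-d/2}(u,\Pi(z)g)$. Fix an arbitrary $\fy\in\Sigma$ with $\|\fy\|_{L^2}=1$, and put
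\begin{equation*}
p_r(u)=\sup_{z\in\rr{2d}}e^{r\rho(z)}|V_\fy u(z)|,\qquad r>0.
\end{equation*}
For every such $\fy$ and every $u\in\Sigma'$ the following standard facts hold:
\begin{gather}
|V_\fy u(z)|\lesssim e^{r_0\rho(z)}\quad\text{for some } r_0>0,\label{eq:growth}\\
u\in\Sigma\quad\Longleftrightarrow\quad p_r(u)<\infty\quad\text{for all } r>0,\label{eq:decay}\\
(u,f)=\int_{\rr{2d}}V_\fy u(z)\,\overline{V_\fy f(z)}\,\dd z,\qquad f\in\Sigma.\label{eq:moyal}
\end{gather}
The first two are \cite[Theorems~2.4 and 2.5]{Toft}, and the third is the inversion formula in weak form; see also \cite[Section~2]{Wahlberg}.

\subsection{Weyl pseudodifferential operators}

For $\nu>0$ let $\Gamma_\nu$ be the Fr\'echet space of all $b\in C^\infty(\rr{2d})$ for which the norms
\begin{equation*}
q_{\nu,h}(b)=\sup_{\alpha,\beta\in\nn d,\ z\in\rr{2d}}
\frac{e^{-\nu\rho(z)}|\partial_x^\alpha\partial_\xi^\beta b(z)|}{h^{|\alpha+\beta|}\alpha!^s\beta!^t},\qquad h>0,
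\end{equation*}
are finite. It is invariant under differentiation. The union of the spaces $\Gamma_\nu$ is exactly the class \eqref{eq:symbol}, denoted $\Gamma_{t,s}^{s,t;0}(\rr{2d})$ in \cite{ACT,RW}.

The Weyl operator $b^w=b^w(x,D)$ is given for $f,g\in\Sigma$ by
\begin{equation}\label{eq:weyl}
\begin{aligned}
(b^wf,g)&=(2\pi)^{-d}\int_{\rr{2d}}b(z)\,W(f,g)(z)\,\dd z,\\
W(f,g)(x,\xi)&=\int_{\rr d}f(x+y/2)\,\overline{g(x-y/2)}\,e^{-i\langle y,\xi\rangle}\,\dd y.
\end{aligned}
\end{equation}
Taking $x+y/2$ as the variable of integration we find
\begin{equation}\label{eq:wigner}
|W(f,g)(z)|=2^d\,|(f,\Pi(2z)\check g)|.
\end{equation}
By \eqref{eq:decay}, $e^{\nu\rho}W(f,g)$ is therefore integrable. So the first integral in \eqref{eq:weyl} converges and depends continuously on $b\in\Gamma_\nu$.

The next statement is contained in \cite[Theorem~3.15]{ACT}. An independent proof is given in Section~\ref{sec:action}.

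\begin{prop}\label{prop:action}
If $b\in\Gamma_\nu$ then $b^w$ maps $\Sigma$ continuously into itself.
\end{prop}

Since $\overline{W(g,f)}=W(f,g)$, the continuous extension of $b^w$ to $\Sigma'$ is given by
\begin{equation}\label{eq:dual}
(b^wu,g)=(u,\overline b^{\,w}g),\qquad u\in\Sigma',\quad g\in\Sigma.
\end{equation}
Inserting $W(\Pi(\zeta)f,\Pi(\zeta)g)(z)=W(f,g)(z-\zeta)$ into \eqref{eq:weyl} gives the usual translation covariance
\begin{equation}\label{eq:cov}
b^w\,\Pi(\zeta)=\Pi(\zeta)\,b(\zeta+\cdot)^w,\qquad\zeta\in\rr{2d}.
\end{equation}

\section{The $t,s$-Gelfand--Shilov wave front set and change of window}\label{sec:WF}

We recall \cite[Definition~3.2]{RW}.

\begin{defn}\label{def:WF}
Let $u\in\Sigma'$. A point $z_0\in\rr{2d}\setminus0$ lies outside $\WF^{t,s}(u)$ if it has an open neighborhood $U\subseteq\rr{2d}\setminus0$ such that
\begin{equation}\label{eq:WF}
\sup_{\lambda>0,\ z\in U}e^{r\lambda}|V_\fy u(\Lambda_\lambda z)|<\infty\qquad\text{for all } r>0.
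\end{equation}
\end{defn}

The following estimate shows in particular that the choice of $\fy$ is immaterial.

\begin{prop}\label{prop:window}
Let $u\in\Sigma'$ and $0\neq z_0\notin\WF^{t,s}(u)$. Then $z_0$ has a bounded open neighborhood $\Omega\subseteq\rr{2d}\setminus0$ with the following property. For each $r>0$ there are $C,R>0$ such that
\begin{equation*}
|V_gu(\Lambda_\lambda z)|\leqs Ce^{-r\lambda}p_R(g),\qquad g\in\Sigma,\quad z\in\Omega,\quad\lambda>0.
\end{equation*}
\end{prop}

\begin{proof}
Take $U$ as in \eqref{eq:WF}. Choose an open ball $\Omega$ around $z_0$ and $\ep>0$ such that $z+w\in U$ whenever $z\in\Omega$ and $\rho(w)<\ep$. Set $M=\sup_\Omega\rho$. Given $r>0$, put $R=1+\kappa r_0+(r+\kappa r_0M)/\ep$ with $r_0$ from \eqref{eq:growth}. Writing $\zeta=\Lambda_\lambda z$, we claim that
\begin{equation}\label{eq:pointwise}
e^{r\lambda}|V_\fy u(\zeta+w)|\lesssim e^{(R-1)\rho(w)},\qquad z\in\Omega,\quad\lambda>0,\quad w\in\rr{2d}.
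\end{equation}
If $\rho(w)<\ep\lambda$ then $\zeta+w\in\Lambda_\lambda U$, so the left-hand side is bounded by \eqref{eq:WF}. Otherwise $\lambda\leqs\rho(w)/\ep$, and by \eqref{eq:growth} and \eqref{eq:rho} the left-hand side is $\lesssim e^{r\lambda+\kappa r_0(M\lambda+\rho(w))}\leqs e^{(R-1)\rho(w)}$. This proves \eqref{eq:pointwise}.

Now apply \eqref{eq:moyal} to $f=\Pi(\zeta)g$. Since $|V_\fy f(\zeta+w)|=|V_\fy g(w)|$, we obtain
\begin{equation*}
|V_gu(\zeta)|\leqs\int_{\rr{2d}}|V_\fy u(\zeta+w)|\,|V_\fy g(w)|\,\dd w
\lesssim e^{-r\lambda}p_R(g)\int_{\rr{2d}}e^{-\rho(w)}\,\dd w.\qedhere
\end{equation*}
\end{proof}

\section{Microlocality}\label{sec:microlocal}

We first bound the window $b^w\fy$ in terms of the symbol $b$.

\begin{lem}\label{lem:BS}
For any $\nu,R>0$ there are $C,h>0$ such that $p_R(b^w\fy)\leqs Cq_{\nu,h}(b)$ for all $b\in\Gamma_\nu$.
\end{lem}

\begin{proof}
The linear forms $b\mapsto e^{R\rho(z)}V_\fy(b^w\fy)(z)$, $z\in\rr{2d}$, are continuous on $\Gamma_\nu$. They are pointwise bounded by \eqref{eq:decay}, because $b^w\fy\in\Sigma$. The Banach--Steinhaus theorem gives the claim.
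\end{proof}

\begin{thm}[Rodino and Wahlberg]\label{thm:main}
Let $s,t>0$, $s+t>1$ and $a\in\Gamma_{t,s}^{s,t;0}(\rr{2d})$. Then
\begin{equation*}
\WF^{t,s}(a^w(x,D)u)\subseteq\WF^{t,s}(u),\qquad u\in(\Sigma_t^s)'(\rr d).
\end{equation*}
\end{thm}

\begin{proof}
Choose $\mu>0$ with $a\in\Gamma_\mu$, and set $\nu=\kappa\mu$. By \eqref{eq:rho} the translates $b_\zeta=\overline a(\zeta+\cdot)$ satisfy
\begin{equation}\label{eq:translates}
q_{\nu,h}(b_\zeta)\leqs e^{\nu\rho(\zeta)}q_{\mu,h}(a),\qquad\zeta\in\rr{2d},\quad h>0.
\end{equation}
From \eqref{eq:dual} and \eqref{eq:cov} we get
\begin{equation*}
(a^wu,\Pi(\zeta)\fy)=(u,\overline a^{\,w}\Pi(\zeta)\fy)=(u,\Pi(\zeta)b_\zeta^w\fy),
\end{equation*}
which is \eqref{eq:idea} with $g_\zeta=b_\zeta^w\fy$.

Let $0\neq z_0\notin\WF^{t,s}(u)$, take $\Omega$ from Proposition~\ref{prop:window}, and set $M=\sup_\Omega\rho$. Given $r>0$, that proposition provides $R$, and then Lemma~\ref{lem:BS} provides $h$. Using \eqref{eq:translates} we obtain, uniformly for $\zeta=\Lambda_\lambda z$ with $z\in\Omega$ and $\lambda>0$,
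\begin{equation*}
|V_\fy(a^wu)(\zeta)|=|V_{g_\zeta}u(\zeta)|
\lesssim e^{-r\lambda}p_R(g_\zeta)
\lesssim e^{-r\lambda}q_{\nu,h}(b_\zeta)
\lesssim e^{-(r-\nu M)\lambda}.
\end{equation*}
Since $r$ is arbitrary and $\nu M$ does not depend on $r$, we conclude that $z_0\notin\WF^{t,s}(a^wu)$.
\end{proof}

\begin{rem}
Continuity of a single operator on $\Sigma$ does not imply microlocality. For $s=t$ the Fourier transform is a counterexample; see also \cite[Remark~6.3]{RW}. The proof works because the symbols $e^{-\nu\rho(\zeta)}b_\zeta$ stay bounded in one Fr\'echet space, all of whose elements act on $\Sigma$.
\end{rem}

\section{The action of Weyl operators on test functions}\label{sec:action}

It remains to prove Proposition~\ref{prop:action}. The argument does not use Sections~\ref{sec:WF} and \ref{sec:microlocal}. For $1\leqs j\leqs d$ set
\begin{equation*}
Z_j=x_j,\qquad Z_{d+j}=D_j,\qquad\delta_j=i\partial_{\xi_j},\qquad\delta_{d+j}=-i\partial_{x_j}.
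\end{equation*}
For every $f\in\Sigma$ and $h>0$ the set
\begin{equation*}
B_h(f)=\{h^{-k}k!^{-\tau_j}Z_j^kf:\ k\geqs0,\ 1\leqs j\leqs2d\}
\end{equation*}
is bounded in $\Sigma$. Indeed, $(n+k)!\leqs2^{n+k}n!\,k!$ gives $\|D_j^kf\|_\ep\leqs h^kk!^s\|f\|_{2^{-s}\ep}$ for $0<\ep\leqs h$. The Fourier transform reduces the case of $x_j^kf$ to this one, with $s$ and $t$ interchanged.

\begin{proof}[Proof of Proposition~\ref{prop:action}]
For $\zeta\in\rr{2d}$ let $T_\zeta(b,f,g)=(b^wf,\Pi(\zeta)g)$, understood as the integral \eqref{eq:weyl}. We prove a rough bound for $T_\zeta$ and then improve it by commutation.

Let $B\subseteq\Sigma$ be bounded. By \eqref{eq:decay} and the Banach--Steinhaus theorem, applied first in $f$ and then in $g$, we have $|(f,\Pi(z)\check g)|\lesssim e^{-(\nu+1)\rho(z)}$ uniformly for $f,g\in B$. Hence \eqref{eq:wigner} yields
\begin{equation*}
|W(f,\Pi(\zeta)g)(z)|=2^d|(f,\Pi(2z-\zeta)\check g)|\lesssim e^{-(\nu+1)\rho(2z-\zeta)}.
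\end{equation*}
As $\rho(z)\leqs\rho(\zeta)+\rho(2z-\zeta)$ by \eqref{eq:rho}, integration gives
\begin{equation}\label{eq:rough}
|T_\zeta(b,f,g)|\leqs C_B\,e^{\nu\rho(\zeta)}\,\|e^{-\nu\rho}b\|_{L^\infty},\qquad f,g\in B,\quad b\in\Gamma_\nu.
\end{equation}
In particular $(b^wf,g)$ is bounded on bounded sets, hence continuous in $f$ and in $g$. Thus $b^wf\in\Sigma'$.

The definition of $W$ gives $W(Z_jf,g)-W(f,Z_jg)=\delta_jW(f,g)$. Integration by parts in \eqref{eq:weyl} then shows that $(b^wf,Z_jg)=((\delta_jb)^wf,g)+(b^wZ_jf,g)$. Since $Z_j\Pi(\zeta)=\Pi(\zeta)(Z_j+\zeta_j)$, it follows that
\begin{equation}\label{eq:commutator}
\zeta_jT_\zeta(b,f,g)=T_\zeta(\delta_jb,f,g)+T_\zeta(b,Z_jf,g)-T_\zeta(b,f,Z_jg).
\end{equation}

Fix $f\in\Sigma$ and $r>0$. Define $h$ by $3h=e^{-(r+\nu)}$, and let $B=B_h(f)\cup B_h(\fy)$. By \eqref{eq:commutator}, $\zeta_j^kT_\zeta(b,f,\fy)$ is a sum of $3^k$ terms $\pm T_\zeta(\delta_j^lb,Z_j^mf,Z_j^n\fy)$ with $l+m+n=k$. We have $|\delta_j^lb|\leqs q_{\nu,h}(b)h^ll!^{\tau_j}e^{\nu\rho}$ and $l!\,m!\,n!\leqs k!$, so \eqref{eq:rough} implies
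\begin{equation*}
|\zeta_j^k\,T_\zeta(b,f,\fy)|\leqs C_B\,q_{\nu,h}(b)\,k!^{\tau_j}\,e^{\nu\rho(\zeta)-(r+\nu)k},\qquad k\geqs0.
\end{equation*}
Choose $j$ with $|\zeta_j|=\rho(\zeta)^{\tau_j}$, and let $k$ be the integer part of $\rho(\zeta)$. Then $k!^{\tau_j}\leqs|\zeta_j^k|$ and $k>\rho(\zeta)-1$, whence
\begin{equation}\label{eq:final}
p_r(b^wf)\leqs C_B\,e^{r+\nu}q_{\nu,h}(b).
\end{equation}
By \eqref{eq:decay} we have $b^wf\in\Sigma$. Finally, $b^w:\Sigma\to\Sigma$ has a closed graph because $(b^wf,g)$ is continuous in $f$ for each $g$. It is therefore continuous.
\end{proof}

\begin{rem}
The estimate \eqref{eq:final} with $f=\fy$ also gives Lemma~\ref{lem:BS}, with the explicit value $h=\frac13e^{-(R+\nu)}$.
\end{rem}

\end{document}
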